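\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\BC{\mathbb C}
\def\BF{\mathbb F}
\def\gf{g_{\mathrm{free}}}
\def\YM{\mathrm{YM}}

\title{Turaev--Viro Modules, Skein Traces, and Seifert Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cutting a knot exterior along a Seifert surface and applying a TQFT gives an operator whose non-zero spectrum is, up to a phase, a knot invariant. This spectrum is known to bound the genus and to obstruct fibering. We prove two converses. For the $SU(N)$ theories, a weighted sum of the absolute values of the eigenvalues is bounded in terms of the free genus, and the bound is attained for all $N$ and all levels exactly when the knot is fibered. In particular the $SU(N)$ fibering obstruction is complete for small knots. For finite gauge groups, the spectra determine the genus of every knot.

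The first result comes from comparing two linear functionals on the skein algebra of the Seifert surface and degenerating both to Haar integrals. The second comes from isolating one large representation of a finite general linear group in the state space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What does a TQFT know about a Seifert surface?}

The Alexander polynomial bounds the genus of a knot and obstructs fibering, but detects neither. Its twisted versions detect both \cite{FV1,FV3}. For quantum invariants there are genus bounds and fibering obstructions, and one would like to know whether they are complete; see for example \cite{GLN}.

We study this question for the Turaev--Viro modules of a knot \cite{Gi1}. Our tool is the skein algebra of the Seifert surface. Bloomquist, Karuo and L\^e \cite{BKL} obtain structural results on skein algebras by degenerating the product. Here we degenerate the trace given by the TQFT representations, which become Haar integrals as the level grows.

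\subsection{The Turaev--Viro spectrum}

Let $K\subset S^3$ be a knot with exterior $X$ and genus $g(K)$. For a Seifert surface $F$, let $M_F$ be $X$ cut along $F$. The surface is {\bf free} if $M_F$ is a handlebody. Seifert's algorithm produces free surfaces, and the least genus of a free one is the {\bf free genus} $\gf(K)\ge g(K)$.

Let $\cC$ be a unitary modular category. Denote by $d_\lambda$ the dimensions of its simple objects, and let $\cD=(\sum d_\lambda^2)^{1/2}$. The Reshetikhin--Turaev TQFT assigns to $F$, with boundary color $\lambda$, a Hilbert space $V_\lambda(F)$, and to $M_F$ an endomorphism $A_\lambda$ of this space. Let $\Gamma_\lambda$ be the monic polynomial whose roots are the non-zero eigenvalues of $A_\lambda$, with multiplicity. Up to a common phase these roots do not depend on $F$; see Section \ref{secTV}. Hence
\[
\rk_\cC(K)=\sum_\lambda d_\lambda\deg\Gamma_\lambda,\qquad
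\nu_\cC(K)=\sum_\lambda d_\lambda\sum_{\Gamma_\lambda(z)=0}|z|
\]
are knot invariants.

\begin{thm}[See Section \ref{secFib}]\label{thm1}
For every knot $K$ and every unitary modular category $\cC$,
\[
\rk_\cC(K)\le \cD^{2g(K)},\qquad \nu_\cC(K)\le \cD^{\,g(K)+\gf(K)}\le \cD^{2\gf(K)}.
\]
If $K$ is fibered, all three inequalities are equalities.
\end{thm}

The first inequality is the usual genus bound. The second is the one we need.

\subsection{Fibered knots}

Write $\nu_{N,k}$ and $\cD_{N,k}$ for the quantities attached to $SU(N)$ at level $k$. The following is our main result.

\begin{thm}[Part of Theorem \ref{thmMain}]\label{thm2}
If $K$ is not fibered, then for all sufficiently large $N$,
\[
\limsup_{k\to\infty}\ \frac{\nu_{N,k}(K)}{\cD_{N,k}^{\,2\gf(K)}}<1.
\]
Consequently a knot is fibered if and only if $\nu_{N,k}(K)=\cD_{N,k}^{\,2\gf(K)}$ for all $N$ and $k$.
\end{thm}

If $F$ is a fiber then each $A_\lambda$ is unitary. So a fibered knot satisfies the following analog of having a monic Alexander polynomial of full degree:
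\begin{equation}\label{eqMonic}
\deg\Gamma_\lambda=\dim V_\lambda(F)\ \text{ and }\ |\Gamma_\lambda(0)|=1\quad\text{for all $\lambda$, where $F$ has genus $g(K)$.}
\end{equation}
A knot is {\bf small} if its exterior contains no closed essential surface.

\begin{corr}\label{cor3}
Suppose $g(K)=\gf(K)$, which holds for every small knot. The following are equivalent.

(a) $K$ is fibered.

(b) Condition \eqref{eqMonic} holds for $SU(N)$ at level $k$, for all $N$ and $k$.

(c) For infinitely many $N$, it holds at infinitely many levels.
\end{corr}

\begin{example}
The pretzel knot $P(-3,5,9)$ has a free Seifert surface of genus one and has the Alexander polynomial of the trefoil. It is not fibered \cite{CT}. So it violates \eqref{eqMonic} for every large $N$, at all large levels.
\end{example}

\subsection{The genus}

For a finite group $G$ the analogous operator is a non-negative integer matrix $T_G$ of size $|G|^{2g(F)}$, which counts homomorphisms $\pi_1(M_F)\to G$ with given restrictions to the two sides of $F$. It appears in the work of Silver and Williams on representation shifts \cite{SW}; compare \cite{Gi2}. The number $\rk_G(K)$ of its non-zero eigenvalues, with multiplicity, is a knot invariant, and $\rk_G(K)\le|G|^{2g(K)}$.

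\begin{thm}[See Section \ref{secGenus}]\label{thm4}
For every knot $K$,
\[
2g(K)=\sup_{G\neq 1}\ \frac{\log\rk_G(K)}{\log|G|}.
\]
\end{thm}

The proof uses the detection of the genus by twisted Alexander polynomials. That theorem produces one good homomorphism, while $T_G$ is a sum over all homomorphisms. The work is to show that the other terms cannot destroy the eigenvalues supplied by the good one.

\begin{remark}
The invariance of the spectrum is due to Turaev and Viro, and was developed by Gilmer \cite{Gi1}, who also applied it to fibered knots. For finite groups, detection of fibering by representation shifts follows from the vanishing theorem of Friedl and Vidussi \cite{FV2}. We know of no earlier converse to the fibering obstruction for the $SU(N)$ theories, nor of an earlier proof of Theorem \ref{thm4}.

Several ingredients are borrowed. Bounding quantum invariants by the norm of a handlebody vector goes back to Garoufalidis \cite{Ga}. The large level limit is that of \cite{BFK,FWW,MN}. Testing a subgroup of a free group by measure preservation is the point of view of Puder and Parzanchevski \cite{PP}. The dimension count in Section \ref{secGenus} is in the spirit of the tensor rank of Gurevich and Howe \cite{GH}.
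\end{remark}

\subsection{What is not proved}

These results fall short of the full detection problem. We do not show that the $SU(N)$ spectra determine the genus, nor that \eqref{eqMonic} implies fibering when $g(K)<\gf(K)$. The rank $N$ in Theorem \ref{thm2} depends on the knot, so the Kauffman bracket case $N=2$ is not covered. We prove nothing about the possibility, raised in \cite{GLN}, that the knot polynomials of Lie superalgebras detect the genus.

\subsection{Organization of the paper}

Section \ref{secAlg} contains a matrix inequality and a lemma on word maps. Section \ref{secTV} defines the operators $A_\lambda$. Section \ref{secSkein} computes their skein traces and the large level limit. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor3} are proved in Section \ref{secFib}, and Theorem \ref{thm4} in Section \ref{secGenus}.

\section{Notation and algebraic preliminaries}\label{secAlg}

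We fix conventions and prove the two lemmas that do not involve a TQFT.

\subsection{Notation and conventions}

Manifolds are oriented, Seifert surfaces are connected, and $I=[0,1]$. A {\bf phase} is a complex number of absolute value one. The boundary of $M_F$ consists of two copies $R_\pm$ of $F$ and the annulus $\partial F\times I$. Using an arc $\{p\}\times I$ in this annulus as base point, we get homomorphisms
\[
\iota_\pm\colon\pi_1(F)\to\pi_1(M_F).
\]
If $F$ is free of genus $g$, then $M_F$ has genus $2g$ and both groups are free of rank $2g$.

\begin{lemma}\label{rProduct}
If $F$ is free and $\iota_-$ is surjective, then $F$ is a fiber.
\end{lemma}

\begin{proof}
This is clear if $F$ is a disk. Otherwise $\iota_-$ is an isomorphism, because finitely generated free groups are Hopfian. By \cite[Theorem 10.2]{He}, the pair $(M_F,R_-)$ is homeomorphic to $(F\times I,F\times\{0\})$.
\end{proof}

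\subsection{Weighted traces}

Let $(V_\lambda)$ be a finite family of finite dimensional Hilbert spaces, with weights $w_\lambda>0$ such that $\sum w_\lambda\dim V_\lambda=1$. For a family of endomorphisms $x=(x_\lambda)$ let
\[
\tau(x)=\sum_\lambda w_\lambda\tr(x_\lambda),\qquad \|x\|=\max_\lambda\|x_\lambda\|,\qquad s_p(x)=\sum_\lambda w_\lambda\sum_z|z|^p,
\]
where $\|x_\lambda\|$ is the operator norm and $z$ runs over the eigenvalues of $x_\lambda$ with multiplicity.

\begin{lemma}\label{rMatrix}
Suppose $\tau(A^\dagger A)=1$.

(a) One has $s_1(A)\le1$ and $s_2(A)\le1$.

(b) For every $x$,
\[
|\tau(A^\dagger Ax)-\tau(x)|^2\le 8\,\|x\|^2\,(1-s_1(A)).
\]
\end{lemma}

\begin{proof}
Let $P=(A^\dagger A)^{1/2}$. Weyl's inequality between eigenvalues and singular values gives $s_p(A)\le\tau(P^p)$ for $p=1,2$. By the Cauchy--Schwarz inequality $\tau(P)\le\tau(P^2)^{1/2}=1$. This proves (a).

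We have $\tau((P-1)^2)=2-2\tau(P)\le2(1-s_1(A))$ and $\tau((P+1)^2)\le4$. Applying Cauchy--Schwarz again,
\[
|\tau((P-1)(P+1)x)|^2\le\tau((P-1)^2)\,\tau((P+1)^2)\,\|x\|^2,
\]
which gives (b).
\end{proof}

\subsection{Word maps}

For a free group $\Phi$ of rank $n$, a basis identifies $\Hom(\Phi,SU(N))$ with $SU(N)^n$. The Haar probability measure $d\rho$ does not depend on the basis, since Nielsen moves preserve it. For a finite list $\gamma=(\gamma_1,\dots,\gamma_s)$ in $\Phi$ let
\[
E_N^\Phi(\gamma)=\int\prod_{j}\tr\rho(\gamma_j)\,d\rho.
\]

\begin{lemma}\label{rWord}
Let $f\colon\Phi'\to\Phi$ be a non-surjective homomorphism between free groups of the same finite rank. For every sufficiently large $N$ there is a list $\gamma$ in $\Phi'$ with $E_N^\Phi(f(\gamma))\neq E_N^{\Phi'}(\gamma)$.
\end{lemma}

\begin{proof}
By M. Hall's theorem \cite{Ha}, the finitely generated subgroup $f(\Phi')$ is an intersection of subgroups of finite index. So it lies in a subgroup $\Phi_0$ of finite index $m\ge2$. Let $N\ge m+1$, and assume equality holds for every $\gamma$. Consider the smooth map
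\[
f^*\colon\Hom(\Phi,SU(N))\to\Hom(\Phi',SU(N))
\]
between manifolds of the same dimension.

{\bf (Step 1)} We show that $f^*$ pushes Haar measure forward to Haar measure. Products of traces span an algebra which is closed under complex conjugation. It separates conjugation orbits, because unitary representations with the same character are conjugate. By the Stone--Weierstrass theorem it is dense in the continuous invariant functions. Both measures are conjugation invariant and agree on this algebra, so they are equal.

{\bf (Step 2)} Let $J$ be the Jacobian of $f^*$. For every small closed ball $B$, Step 1 gives
\[
\vol(B)\le\vol\big((f^*)^{-1}(f^*(B))\big)=\vol(f^*(B))\le\int_B|J|.
\]
Hence $|J|\ge1$ everywhere.

{\bf (Step 3)} Let $\pi$ be the permutation representation of $\Phi$ on $\Phi/\Phi_0$, with the coset $\Phi_0$ as first basis vector. Let
\[
\rho=\pi\oplus\det\pi\oplus1^{\oplus(N-m-1)},\qquad \xi=i\,(E_{11}-N^{-1}\mathrm{Id})\in\mathfrak{su}(N).
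\]
Then $\rho$ takes values in $SU(N)$, and $\xi$ commutes with $\rho(\Phi_0)$ but not with $\rho(\Phi)$. The curve $e^{t\xi}\rho\,e^{-t\xi}$ has non-zero velocity at $t=0$, and $f^*$ is constant on it. Thus $J(\rho)=0$, contradicting Step 2.
\end{proof}

\section{The Turaev--Viro spectrum}\label{secTV}

In this section we list the properties of the TQFT that we use and define the operators $A_\lambda$.

\subsection{Unitary TQFTs}

Let $Z$ be the Reshetikhin--Turaev TQFT of a unitary modular category $\cC$. The category of $SU(N)$ at level $k$, with $q=e^{i\pi/(k+N)}$, is unitary \cite{We}. We use the following facts from \cite[Chapters II and IV]{Tu}.

\begin{itemize}
\item[(Z1)] A closed surface with colored framed points has a finite dimensional Hilbert space, and a cobordism containing a colored framed tangle gives a linear map. Gluing corresponds to composition and trace, up to a phase which does not depend on the tangle or its colors.
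\item[(Z2)] The reflected cobordism gives the adjoint map. Mapping cylinders act unitarily.
\item[(Z3)] $Z(S^3,L)$ is $\cD^{-1}$ times the Reshetikhin--Turaev evaluation of $L$. A split $0$-framed unknot colored $\lambda$ contributes a factor $d_\lambda$.
\item[(Z4)] If $Y'$ is obtained from a closed manifold $Y$ by surgery on a framed knot $c$ disjoint from $L$, then
\[
\sum_\lambda d_\lambda\,Z(Y,L\cup c_\lambda)=\kappa\,\cD\,Z(Y',L),
\]
where $c_\lambda$ is $c$ colored by $\lambda$, and $\kappa$ is a phase independent of $L$.
\item[(Z5)] A $0$-framed circle colored $\sum d_\lambda\lambda$, encircling strands whose colors have tensor product $W$, acts as $\cD^2$ times the projection onto the trivial isotypic summand of $W$.
\end{itemize}

\subsection{The operator of a Seifert surface}

Cap off $F$ by a disk $D^2$ whose center is colored $\lambda$, and let $V_\lambda(F)$ be the space of the resulting closed surface. Attach $D^2\times I$ to $M_F$ along $\partial F\times I$, and call the result $\widehat M_F$. Color the arc $\{0\}\times I$ by $\lambda$, and frame it by the arc $\{p\}\times I$. This cobordism defines
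\[
A_\lambda\colon V_\lambda(F)\to V_\lambda(F),
\]
going from $R_-$ to $R_+$. It is well defined up to a phase.

\begin{proposition}[Turaev--Viro, see \cite{Gi1}]\label{rInv}
Up to a common phase, the non-zero eigenvalues of $A_\lambda$, with their multiplicities, depend only on $K$ and $\lambda$.
\end{proposition}

\begin{proof}
Any two Seifert surfaces are joined by a sequence in which consecutive ones are disjoint in $X$ \cite{ST}. Two disjoint surfaces cut $X$ into two pieces, with operators $B$ and $C$. Up to phases, the two versions of $A_\lambda$ are $BC$ and $CB$.
\end{proof}

\section{Skein traces}\label{secSkein}

A colored framed link $L\subset F\times I$ acts on each $V_\lambda(F)$. Denote the resulting family of operators by $T_L$. These operators represent the skein algebra of $F$. We compute the weighted traces of $T_L$ and of $A^\dagger AT_L$, and then their limits.

\subsection{The Yang--Mills functional}

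Let $H$ be a handlebody of genus $n$. Its double $DH$ is the connected sum of $n$ copies of $S^1\times S^2$, so $|Z(DH)|=\cD^{n-1}$ by (Z3) and (Z4). For a colored framed link $L\subset H$ let
\[
\YM_H(L)=Z(DH,L)/Z(DH).
\]

\subsection{The trace formula}

Let $F$ have genus $g$. From now on $\tau$ is defined by the weights $w_\lambda=d_\lambda\cD^{-2g}$.

\begin{proposition}\label{rTrace}
(a) One has $\tau(T_L)=\YM_{F\times I}(L)$. In particular $\sum_\lambda d_\lambda\dim V_\lambda(F)=\cD^{2g}$.

(b) If $F$ is free, then $\tau(A^\dagger AT_L)=\YM_{M_F}(L)$, where $L$ is placed in a collar of $R_-$. In particular $\tau(A^\dagger A)=1$.
\end{proposition}

\begin{proof}
We prove (b). Part (a) is the same argument with $F\times I$ in place of $M_F$.

Let $Y$ be the double of $\widehat M_F$, and let $c\subset Y$ be the double of the framed arc. By (Z1) and (Z2),
\[
\tr(A_\lambda^\dagger A_\lambda T_L)=\kappa'\,Z(Y,L\cup c_\lambda),
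\]
with a phase $\kappa'$ independent of $\lambda$ and $L$.

The exterior of $c$ is the double of $M_F$ along $R_-\cup R_+$. Its boundary is the torus $\partial F\times S^1$, made of the two copies of $\partial F\times I$, and the framing curve is $\{p\}\times S^1$. Surgery on $c$ therefore attaches $\partial F\times D^2$. This has the same effect as gluing the two copies of $\partial F\times I$ to each other. So the surgered manifold is the full double $DM_F$, and (Z4) gives
\[
\sum_\lambda d_\lambda\tr(A_\lambda^\dagger A_\lambda T_L)=C\cdot\YM_{M_F}(L).
\]
Here $C$ does not depend on $L$, and $|C|=\cD\,|Z(DM_F)|=\cD^{2g}$. For $L=\emptyset$ the left hand side is non-negative. Hence $C=\cD^{2g}$.
\end{proof}

\subsection{Degeneration to Haar integrals}

In this subsection $\cC$ is the category of $SU(N)$ at level $k$. The rank $N$ is fixed. Links are oriented and colored by the vector representation, whose quantum dimension $d$ is at most $N$.

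\begin{lemma}\label{rNorm}
For each link $L\subset F\times I$ there is $b$ such that $\|T_L\|\le N^b$ for all $k$.
\end{lemma}

\begin{proof}
Put $L$ in bridge position with respect to the height in $I$, with $b$ minima and $b$ maxima. Then $T_L$ is a composition of $b$ cups, a framed surface braid, and $b$ caps. The braid is a mapping cylinder, so it acts unitarily. A cup $U$ satisfies $U^\dagger U=d\cdot\mathrm{Id}$ by (Z2) and (Z3), and a cap is the adjoint of a cup. Hence $\|T_L\|\le d^{\,b}$.
\end{proof}

\begin{lemma}\label{rLimit}
Let $L$ be a link in a handlebody $H$, whose components represent the conjugacy classes of $\gamma=(\gamma_1,\dots,\gamma_s)$. Then
\[
\lim_{k\to\infty}\YM_H(L)=E_N^{\pi_1(H)}(\gamma).
\]
\end{lemma}

\begin{proof}
Present $DH$ as $0$-surgery on an $n$-component unlink, with $H$ a neighborhood of a wedge of meridians. The strands of $L$ through the $i$-th spanning disk give a tensor product $W_i$ of copies of the vector representation and its dual. By (Z3)--(Z5), $\YM_H(L)$ is the evaluation of $L$ in $S^3$ with the projection $p_i$ onto the invariants of $W_i$ inserted at the $i$-th disk.

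Suppose $k$ exceeds the number of tensor factors in each $W_i$. Then all highest weights of $W_i$ lie in the level $k$ alcove, and $W_i$ decomposes as it does for $SU(N)$. The spaces of invariant vectors and covectors are kernels of matrices which depend continuously on $q$, and they have the same dimension as at $q=1$. So they converge as $k\to\infty$. Consequently $p_i$ converges to the classical projection
\[
\int_{SU(N)}(\text{action of $u_i$ on $W_i$})\,du_i.
\]
At the same time the braiding converges to the flip, the twist converges to the identity, and the duality maps converge to the usual ones. The limiting tensor contraction is the integral over $(u_1,\dots,u_n)$ of the product of the traces of the holonomies along the components of $L$.
\end{proof}

\section{Fibered knots}\label{secFib}

We now combine Sections \ref{secAlg} and \ref{secSkein}.

\subsection{Main result}

\begin{theorem}\label{thmMain}
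Let $F$ be a free Seifert surface of genus $g$ for $K$, and assume $F$ is not a fiber. For every sufficiently large $N$ there is $\epsilon>0$ such that, for all sufficiently large $k$,
\[
\nu_{N,k}(K)\le(1-\epsilon)\,\cD_{N,k}^{\,2g}.
\]
It suffices that $N$ exceed the index of some proper finite index subgroup of $\pi_1(M_F)$ containing the image of $\iota_-$.
\end{theorem}

\begin{proof}
By Lemma \ref{rProduct} the map $\iota_-$ is not surjective. For $N$ as in the statement, the proof of Lemma \ref{rWord} gives a list $\gamma$ in $\pi_1(F)$ such that
\[
\delta:=\big|E_N^{\pi_1(M_F)}(\iota_-(\gamma))-E_N^{\pi_1(F)}(\gamma)\big|>0.
\]
Choose a framed link $L\subset F\times I$ representing $\gamma$. By Proposition \ref{rTrace} and Lemma \ref{rLimit}, for all large $k$,
\[
|\tau(A^\dagger AT_L)-\tau(T_L)|\ge\delta/2.
\]
Since $\tau(A^\dagger A)=1$, Lemma \ref{rMatrix}(b) applies. With $b$ as in Lemma \ref{rNorm} it gives
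\[
1-s_1(A)\ge\frac{\delta^2}{32\,N^{2b}}=:\epsilon.
\]
The number $\epsilon$ does not depend on $k$, and $\nu_{N,k}(K)=\cD_{N,k}^{\,2g}\,s_1(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Computing with a surface $F$ of minimal genus, Proposition \ref{rTrace}(a) gives
\[
\rk_\cC(K)\le\sum_\lambda d_\lambda\dim V_\lambda(F)=\cD^{2g(K)}.
\]
Computing with a free surface of genus $\gf(K)$, Proposition \ref{rTrace}(b) and Lemma \ref{rMatrix}(a) give
\[
\sum_\lambda d_\lambda\sum_{\Gamma_\lambda(z)=0}|z|^2\le\cD^{2\gf(K)}.
\]
By Proposition \ref{rInv} both estimates concern the same numbers $|z|$. The Cauchy--Schwarz inequality now gives $\nu_\cC(K)^2\le\cD^{2g(K)}\cD^{2\gf(K)}$.

A fiber is free and has minimal genus, and its operators $A_\lambda$ are unitary by (Z2). So for a fibered knot $g(K)=\gf(K)$ and $\rk_\cC(K)=\nu_\cC(K)=\cD^{2g(K)}$. \qed

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor3}}

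If $K$ is not fibered, apply Theorem \ref{thmMain} to a free surface of genus $\gf(K)$. If $K$ is fibered, use Theorem \ref{thm1}. This proves Theorem \ref{thm2}.

In Corollary \ref{cor3} the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. If \eqref{eqMonic} holds, the inequality of arithmetic and geometric means gives
\[
\sum_{\Gamma_\lambda(z)=0}|z|\ge\dim V_\lambda(F)
\]
for each $\lambda$. Hence $\nu_{N,k}(K)\ge\cD_{N,k}^{\,2g(K)}=\cD_{N,k}^{\,2\gf(K)}$. So (c) implies (a) by Theorem \ref{thm2}.

Finally let $K$ be small and let $F$ have minimal genus, so that $F$ is incompressible. The manifold $M_F$ is irreducible with connected boundary. If it were not a handlebody, compressing its boundary maximally would leave a closed incompressible surface in $M_F$. That surface is incompressible in $X$, and it is not boundary parallel because it misses $F$. This is impossible, so $g(K)=\gf(K)$. \qed

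\section{Finite groups and the genus}\label{secGenus}

In this section we prove Theorem \ref{thm4}. No result of Sections \ref{secSkein} and \ref{secFib} is used.

\subsection{The transfer matrix}

For a finite set $S$ let $\BC[S]$ be the space of functions on $S$, with basis $(\delta_s)$. For a finite group $G$ define an endomorphism of $\BC[\Hom(\pi_1(F),G)]$ by
\[
T_G(\delta_\alpha)=\sum_{\beta\in\Hom(\pi_1(M_F),G),\ \beta\iota_-=\alpha}\delta_{\beta\iota_+}.
\]
By van Kampen's theorem, the proof of Proposition \ref{rInv} applies to $T_G$. Hence $\rk_G(K)$ does not depend on $F$, and $\rk_G(K)\le|G|^{2g(K)}$. For the unknot $\rk_G(K)=1$. From now on $F$ has minimal genus $g\ge1$.

\subsection{A good representation}

We use the following theorem of Friedl and Nagel \cite{FN}, which builds on \cite{FV3}. For a knot of genus $g\ge1$ there are a finite field $\BF$, an $r$-dimensional $\BF$-vector space $E$, and a representation $\theta\colon\pi_1(X)\to GL(E)$ whose twisted Reidemeister torsion is non-zero of degree $r(2g-1)$. Here the degree of a Laurent polynomial is its span, and degrees are subtracted in quotients.

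Let $Q=GL(E)$, $\ell=|\BF|$ and $n=2gr$. For homomorphisms $\alpha\colon\pi_1(F)\to Q$ and $\beta\colon\pi_1(M_F)\to Q$, consider the spaces of $1$-cocycles
\[
W_\alpha=Z^1(\pi_1(F);E_\alpha),\qquad Z_\beta=Z^1(\pi_1(M_F);E_\beta).
\]
Then $\dim W_\alpha=n$, and there are restriction maps $r_\pm\colon Z_\beta\to W_{\beta\iota_\pm}$. Call $\beta$ {\bf good} if $r_-$ and $r_+$ are surjective and have the same kernel.

\begin{lemma}\label{rCycle}
There is a periodic sequence $(\beta_j)_{j\in\mathbb Z}$ of good homomorphisms with $\beta_j\iota_+=\beta_{j+1}\iota_-$.
\end{lemma}

\begin{proof}
A spine of $M_F$ gives a presentation of $\pi_1(M_F)$ with $s$ generators and $s-2g$ relators. Let $u_1,\dots,u_{2g}$ be a basis of $\pi_1(F)$. The knot group is obtained by adding a meridian $\mu$ and the relations $\mu\,\iota_+(u_i)\,\mu^{-1}=\iota_-(u_i)$.

Let $R$ be the Fox matrix of the relators of $\pi_1(M_F)$, and $U_\pm$ that of the words $\iota_\pm(u_i)$, all evaluated under $\theta$. Let $c=\theta(\mu)$. By Wada's formula \cite{Wa,Ki} the torsion is, up to a unit,
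\[
\det\begin{pmatrix}R\\ t\,c\,U_+-U_-\end{pmatrix}\Big/\det(tc-1),
\]
where $c$ multiplies each block row of $U_+$. The numerator is a polynomial of degree at most $n$, and by the choice of $\theta$ its span is $n$. So its coefficients of $t^0$ and $t^n$ are non-zero. This says that both square matrices $\binom{R}{U_\pm}$ are invertible.

For $\beta_0=\theta|_{\pi_1(M_F)}$ we have $Z_{\beta_0}=\ker R$, and $r_\pm$ is the restriction of $U_\pm$. Hence both $r_\pm$ are isomorphisms. The conjugates $\beta_j=c^{-j}\beta_0c^{\,j}$ are then good as well. They satisfy $\beta_j\iota_+=\beta_{j+1}\iota_-$, and they form a periodic sequence because $c$ has finite order.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

For $m\ge n$ let
\[
G=(E\otimes\BF^m)\rtimes Q.
\]
Lifts to $G$ of a homomorphism to $Q$ correspond to cocycles with values in $E\otimes\BF^m$. Therefore
\[
\BC[\Hom(\pi_1(F),G)]=\bigoplus_\alpha\BC[W_\alpha\otimes\BF^m],\qquad T_G=\sum_\beta T_\beta.
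\]
Here $T_\beta$ maps the summand $\beta\iota_-$ to the summand $\beta\iota_+$. It pulls a function back along $r_-\otimes1$ and then sums it over the fibers of $r_+\otimes1$. The group $GL_m(\BF)$ acts on each summand and commutes with each $T_\beta$.

{\bf (Step 1)} Suppose $\beta$ is not good. Let
\[
W'=Z_\beta/(\ker r_-+\ker r_+).
\]
This is a quotient of the image of $r_-$ and also of the image of $r_+$. If $\dim W'=n$, then both maps are surjective with the same kernel. So $\dim W'\le n-1$.

A function pulled back along $r_-\otimes1$ is invariant under $\ker r_-\otimes\BF^m$. Its sums over the fibers of $r_+\otimes1$ depend only on its average over $\ker r_+\otimes\BF^m$. Thus $T_\beta$ factors equivariantly through $\BC[W'\otimes\BF^m]$. It follows that $T_\beta$ kills every irreducible $GL_m(\BF)$-submodule of dimension greater than $\ell^{\,m(n-1)}$.

{\bf (Step 2)} Let $\Gr$ be the set of $n$-dimensional subspaces of $\BF^m$. The group $GL_m(\BF)$ has at most $n+1$ orbits on $\Gr\times\Gr$, so $\BC[\Gr]$ has at most $n+1$ irreducible summands. Since $|\Gr|\ge\ell^{\,n(m-n)}$, one of them, say $\sigma$, satisfies
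\begin{equation}\label{eqSigma}
\dim\sigma\ge\frac{\ell^{\,n(m-n)}}{n+1}.
\end{equation}
Take $m$ large enough that the right hand side exceeds $\ell^{\,m(n-1)}$.

{\bf (Step 3)} A tensor of rank $n$ in $W_\alpha\otimes\BF^m$ is an injective map $W_\alpha^*\to\BF^m$, and its image is a point of $\Gr$. Pulling functions back to these tensors, and extending by zero, embeds $\BC[\Gr]$ in $\BC[W_\alpha\otimes\BF^m]$. Let $\sigma_\alpha$ be the image of $\sigma$.

If $\beta$ is not good, then $T_\beta$ kills $\sigma_{\beta\iota_-}$ by Steps 1 and 2. If $\beta$ is good, then $r_+r_-^{-1}$ is a well defined isomorphism $W_{\beta\iota_-}\to W_{\beta\iota_+}$, and $T_\beta$ is $|\ker r_-|^m$ times the map it induces on functions. This isomorphism does not change the image of a tensor. So $T_\beta$ maps $\sigma_{\beta\iota_-}$ to $\sigma_{\beta\iota_+}$ by a positive multiple of the identity of $\sigma$.

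Hence $\bigoplus_\alpha\sigma_\alpha$ is invariant under $T_G$, and $T_G$ acts on it as $\mathrm{Id}_\sigma\otimes B$, where
\[
B_{\alpha',\alpha}=\sum_{\substack{\beta\text{ good}\\ \beta\iota_-=\alpha,\ \beta\iota_+=\alpha'}}|\ker r_-|^m.
\]

{\bf (Step 4)} The matrix $B$ has non-negative entries. By Lemma \ref{rCycle} some power of it has a positive diagonal entry, and hence positive trace. So $B$ has a non-zero eigenvalue, and $\rk_G(K)\ge\dim\sigma$. Since $|G|=\ell^{\,rm}|Q|$, inequality \eqref{eqSigma} gives
\[
\liminf_{m\to\infty}\frac{\log\rk_G(K)}{\log|G|}\ge\frac nr=2g.
\]
Together with $\rk_G(K)\le|G|^{2g}$, this proves the theorem. \qed

\end{document}
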